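\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Jp}{\overline{\mathcal P}^{2,+}}
\newcommand{\Jm}{\overline{\mathcal P}^{2,-}}

\title[Sharp regularity by a two-point maximum principle]{Sharp regularity for fully nonlinear parabolic equations by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp interior estimates of da Silva and Teixeira for viscosity solutions of
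\begin{equation}\label{Eq}\tag{Eq}
u_t-F(D^2u,Du,x,t)=f(x,t)\quad\text{in }Q_1,
\end{equation}
where $F$ is uniformly elliptic and $f\in L^{p,q}(Q_1)$. The tool is a two-point maximum principle in which the source and the oscillation of the coefficients appear only as an integral error. When $\kappa=\frac np+\frac2q>1$, one application of it gives the optimal H\"older exponent $2-\kappa$, with no compactness, no limiting equation and no iteration. The same principle reduces the Log-Lipschitz, $C^{1+\alpha,\frac{1+\alpha}2}$ and $C^{1,\text{Log-Lip}}$ estimates to one scalar inequality.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a diffusion is how smooth it remains when its source is merely integrable. For the heat equation $u_t-\Delta u=f$ the answer can be read off the heat kernel. No kernel is available for \eqref{Eq}. Its regularity theory grew out of the Harnack inequality of Krylov and Safonov \cite{KS} and the perturbation method of Caffarelli \cite{Caf}. Wang \cite{W} carried that method over to parabolic equations, and Crandall, Kocan and \'Swi\k{e}ch \cite{CKS} to measurable ingredients.

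For sources in $L^{p,q}=L^q_tL^p_x$, the sharp moduli of continuity were found by da Silva and Teixeira \cite{dST}, following the elliptic results of \cite{Tei}. They are governed by
\[
\kappa:=\frac np+\frac2q .
\]
The table lists their results, all of which are proved below. The coefficients are assumed to oscillate little in the mean, and $\alpha_F$ is the gradient exponent of the frozen equations. In the last row $F=F(D^2u)$ has $C^{2+\sigma}$ estimates.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Source & Regularity of $u$ & In \cite{dST} & Here\\ \hline
$\kappa>1$ & $C^{\alpha,\frac\alpha2}$, \ $\alpha=2-\kappa$ & Theorem 3.2 & Theorem \ref{holder}\\ \hline
$\kappa=1$ & Log-Lipschitz & Theorem 4.2 & Theorem \ref{loglip}\\ \hline
$\kappa<1$ & $C^{1+\alpha,\frac{1+\alpha}2}$, \ $\alpha\le1-\kappa$, $\alpha<\alpha_F$ & Section 5 & Theorem \ref{grad}\\ \hline
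BMO & $C^{1,\text{Log-Lip}}$ & Theorem 6.1 & Theorem \ref{bmo}\\ \hline
\end{tabular}
\end{center}

\noindent Numbering refers to the arXiv version of \cite{dST}. Its statements need two small corrections in the way the coefficients enter; see Remarks \ref{hyp} and \ref{vertex}.

The proof in \cite{dST} obtains compactness from the Harnack inequality and passes to a homogeneous equation by the stability theorem. It then imports the estimates of that equation and runs an induction on scales, once for each row. Later work such as \cite{dSN,BOR} keeps this scheme of approximation and induction.

We use instead the doubling of variables of Ishii and Lions \cite{IL}. That method evaluates the equation at an extremal pair of points, where neither an $L^P$ source nor a measurable coefficient can be controlled. Our observation is that the extremal pair also selects a \emph{scale}, namely its own distance. At that scale the doubling argument involves only bounded Hessians, and it has a fixed margin to spare. On bounded Hessians the source, the drift and the oscillation of the coefficients add up to one small $L^P$ function. Removing this function changes $u$ by less than the margin.

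This proves the sharp H\"older estimate from two facts: the theorem of sums, and the solvability of Pucci's equation with an $L^P$ source. The second fact rests on the regularity theory of that one convex operator, and it already underlies the stability theorem used in \cite{dST}. We need from it only a test function with a supremum bound. No estimate for $F$ or for its frozen operators is used. For the other three rows, the same two-point principle compares $u$ with a solution of the frozen Dirichlet problem, and one elementary lemma replaces the three inductions.

Several ingredients are borrowed. Correcting test functions by solutions of Pucci's equation is a basic device of \cite{CCKS,CKS}. The closest earlier argument we know is Krylov's \cite[Lemma 4.3]{Kr}. It combines doubled variables with such a corrector to compare strong solutions of two regularized Isaacs equations, and Lemma \ref{approx} is a short counterpart for arbitrary viscosity solutions. Lemma \ref{time} is a classical barrier argument, cf.\ \cite{Gil}. Working with the distance to polynomials, as in Lemma \ref{scalar}, goes back to Campanato \cite{Cam} and Safonov \cite{Saf2}; see \cite{ST} for a recent use. What we believe to be new is the direct derivation of the sharp H\"older estimate in Section \ref{S3}, and the use of Lemma \ref{two} as a common source for all four results.

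\section{Setting and preliminary results}

We write $z=(x,t)$, $Q_r(z)=B_r(x)\times(t-r^2,t]$, $Q_r=Q_r(0)$ and $d(z,z')=(|x-x'|^2+|t-t'|)^{1/2}$. The parabolic boundary is $\partial_p$. Symmetric matrices carry the operator norm, and Pucci's operators are $\M^+(M)=\Lambda\tr M^+-\lambda\tr M^-$ and $\M^-(M)=-\M^+(-M)$. The operator $F$ is measurable in $z$, with $F(0,0,z)=0$ and
\begin{equation}\label{ell}
F(M,\xi,z)-F(M',\xi',z)\le\M^+(M-M')+\upsilon|\xi-\xi'|.
\end{equation}
Exchanging the arguments gives the lower bound with $\M^-$. A \emph{frozen operator} is a function $G=G(M)$ with these properties.

Let $n_P\in[\frac{n+2}2,n+1)$ be the threshold exponent of the $L^P$ theory of \cite{CKS}. We fix a finite $P$ with $n_P<P\le\min\{p,q\}$; the standing assumption in \cite{dST} is $P=\min\{p,q\}>n_P$. In particular $\kappa<\frac{n+2}{n_P}\le2$. Constants may depend on $n,\lambda,\Lambda,P$, an upper bound for $\upsilon$, and the exponents in the statement at hand.

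\begin{definition}
A function $u\in C(Q_1)$ is an \emph{$L^P$-viscosity solution} of \eqref{Eq} if the following holds for all $\varphi\in W^{2,1,P}_{\rm loc}$ and $\epsilon>0$. The difference $u-\varphi$ has no local maximum in an open set where $\varphi_t-F(D^2\varphi,D\varphi,\cdot)-f\ge\epsilon$ a.e., and no local minimum in an open set where this expression is $\le-\epsilon$ a.e.
\end{definition}

From now on $u$ is a bounded solution in this sense. Put $\av g_Q=(|Q|^{-1}\int_Q|g|^P)^{1/P}$. We measure the coefficients by numbers $\theta,\mu\ge0$ such that every cylinder $Q\subset Q_1$ has a frozen operator $G_Q$ with
\begin{equation}\label{H}\tag{H}
\Big\langle\sup_{\|M\|\le K}|F(M,0,\cdot)-G_Q(M)|\Big\rangle_Q\le\theta K+\mu\qquad\text{for all }K\ge0 .
\end{equation}
The oscillation used in \cite{dST} is
\[
\Theta_F(z_0,z)=\sup_M\frac{|F(M,0,z)-F(M,0,z_0)|}{\|M\|+1}.
\]
A bound $\av{\Theta_F(z_0,\cdot)}_{Q_r(z_0)}\le\theta$ gives \eqref{H} with $G_Q=F(\cdot,0,z_0)$ and $\mu=\theta$. One can take $\mu=0$ if $F(M,0,z)$ is positively homogeneous in $M$ or independent of $z$.

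The data enter through
\begin{gather*}
\N=\|u\|_{L^\infty(Q_1)}+\|f\|_{L^{p,q}(Q_1)}+\mu,\qquad
\mathcal D(K)=\av f_{Q_1}+\mu+(\theta+\upsilon)K,\\
N_s=\|u\|_{L^\infty(Q_1)}+\sup_{Q_r(z)\subset Q_1}r^{2-s}\big(\av f_{Q_r(z)}+\mu\big).
\end{gather*}
H\"older's inequality gives $\av f_{Q_r(z)}\le Cr^{-\kappa}\|f\|_{L^{p,q}}$. Hence
\begin{equation}\label{morrey}
N_s\le C\N\qquad\text{for }s\le2-\kappa,
\end{equation}
and this is our only use of the mixed norm.

Here are the two facts mentioned in the introduction. We use the parabolic semijets $\mathcal P^{2,\pm}$ of \cite[\S8]{CIL} and their closures. Their elements $(a,\xi,M)$ stand for $(\partial_t,D,D^2)$.

\begin{proposition}[{\cite[Theorem 2.8]{CKS}; see also \cite[Proposition 2.3]{KST}}]\label{pucci}
For $g\in L^P(Q_1)$ there is $\psi_0\in C(\overline Q_1)\cap W^{2,1,P}_{\rm loc}(Q_1)$ with $\partial_t\psi_0-\M^+(D^2\psi_0)=g$ a.e.\ and $|\psi_0|\le C\av g_{Q_1}$.
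\end{proposition}

\begin{proposition}[{\cite[Theorem 8.3]{CIL}, with parameter $\frac1{4k}$}]\label{sums}
Let $U,V$ be continuous. Assume that on $\mathcal P^{2,+}U$ and $\mathcal P^{2,+}(-V)$ the entry $a$ is bounded above whenever $(\xi,M)$ is bounded. Let $\omega\in C^2$, $\chi\in C^1$, and suppose that $U(x,t)-V(y,t)-\omega(x-y)-\chi(t)$ has an interior local maximum at $(x,y,t)$. Put $\xi=D\omega(x-y)$ and $H=D^2\omega(x-y)$, and let $k>0$ satisfy $\|H\|\le k$. Then there are $(a,\xi,M)\in\Jp U(x,t)$ and $(a',\xi,M')\in\Jm V(y,t)$ with $a-a'=\chi'(t)$, with $\|M\|,\|M'\|\le6k$, and with
\begin{equation}\label{matrix}
Me\cdot e-M'e'\cdot e'\le\Big(H+\frac{H^2}{2k}\Big)(e-e')\cdot(e-e')\qquad\text{for all }e,e'\in\mathbb R^n .
\end{equation}
\end{proposition}

In the next three lemmas $u\in C(\overline Q_1)$ and $G=G_{Q_1}$. The first says that, as far as bounded jets can tell, $u$ is close to a subsolution and to a supersolution of the frozen homogeneous equation.

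\begin{lemma}\label{corr}
Let $K\ge0$ and $R(M,\xi)=2n\Lambda(\|M\|-K)^++\upsilon(|\xi|-K)^+$. There is $\psi\in C(\overline Q_1)$ with $|\psi|\le C\mathcal D(K)$ such that, at interior points,
\[
a-G(M)\le R(M,\xi)\ \text{ on }\Jp(u-\psi),\qquad a-G(M)\ge-R(M,\xi)\ \text{ on }\Jm(u+\psi).
\]
\end{lemma}

\begin{proof}
Let $g=|f|+\upsilon K+\sup_{\|M\|\le K}|F(M,0,\cdot)-G(M)|$, so that $\av g_{Q_1}\le\mathcal D(K)$. Since $F$ and $G$ are $n\Lambda$-Lipschitz in $M$,
\begin{equation}\label{gR}
|f+F(M,\xi,\cdot)-G(M)|\le g+R(M,\xi)\qquad\text{for all }M,\xi .
\end{equation}
We need $\psi\in W^{2,1,P}_{\rm loc}$, bounded as stated, with
\begin{equation}\label{super}
\psi_t-\M^+(D^2\psi)-\upsilon|D\psi|\ge g\quad\text{a.e.}
\end{equation}
Take $\psi_0$ from Proposition \ref{pucci}, put $m=\|\psi_0\|_\infty$, and set $\psi=2\psi_0-\frac{\psi_0^2}{2m}+\frac{3\upsilon^2m}\lambda t$ (or $\psi=0$ if $m=0$). It lies in $W^{2,1,P}_{\rm loc}$, since $D\psi_0\in L^{2P}_{\rm loc}$ by the Gagliardo--Nirenberg inequality. As $1\le2-\psi_0/m\le3$, the left side of \eqref{super} is at least $g+\frac\lambda m|D\psi_0|^2-3\upsilon|D\psi_0|+\frac{3\upsilon^2m}\lambda\ge g$.

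Now let $\varphi\in C^{2,1}$ touch $u-\psi$ from above at $z$. By \eqref{ell}, \eqref{super} and \eqref{gR},
\[
(\varphi+\psi)_t-F(D^2(\varphi+\psi),D(\varphi+\psi),\cdot)-f\ \ge\ \varphi_t-G(D^2\varphi)-R(D^2\varphi,D\varphi)\quad\text{a.e.}
\]
The right side is continuous. It cannot be positive at $z$, because $u-(\varphi+\psi)$ has a local maximum there. The resulting inequality passes to the closure of the jets. For $u+\psi$, test with $\varphi-\psi$.
\end{proof}

\begin{lemma}[Two-point maximum principle]\label{two}
Let $v$ be either $u$ itself or a viscosity solution of $v_t=G(D^2v)$ in $Q_{1/2}$ that is continuous on $\overline Q_{1/2}$. Let $B\subset B_{1/2}$ be a ball, $k>0$, and $\omega\in C^2(\overline B)$ with $|D\omega|,\|D^2\omega\|\le k$. Let $0\le\varepsilon\le k$. If $\varepsilon>0$, assume that at every point $D^2\omega$ has an eigenvalue $\le-c_0\varepsilon$, where $c_0=\frac{1+2n\Lambda}{2\lambda}$. Then
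\[
W(\zeta,y,t)=u(y+\zeta,t)-v(y,t)-\omega(\zeta)-\varepsilon(|y|^2-t)
\]
satisfies
\[
\max_{\overline B\times\overline Q_{1/2}}W\le\max_\Gamma W+C\mathcal D(8k),\qquad
\Gamma=(\partial B\times\overline Q_{1/2})\cup(\overline B\times\partial_pQ_{1/2}),
\]
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{corr} with $K=8k$. Put $U=u-\psi$, and put $V=u+\psi$ in the first case and $V=v$ in the second. Replacing $u,v$ by $U,V$ changes $W$ by at most $2\|\psi\|_\infty$. So it suffices to show that the new function $\widetilde W$ attains its maximum on $\Gamma$.

If it does not, then for small $\delta>0$ the function $\widetilde W+\delta/t$, considered for $t<0$, has an interior maximum. Apply Proposition \ref{sums} to $U$ and $V+\varepsilon(|y|^2-t)$; Lemma \ref{corr} provides its hypothesis on jets. We obtain
\[
(a,\xi,M)\in\Jp U,\qquad(a'+\varepsilon,\ \xi-2\varepsilon y,\ M'-2\varepsilon I)\in\Jm V,\qquad a-a'=\delta/t^2 .
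\]
These gradients and matrices have norm at most $8k$, so $R$ vanishes on them. Thus $a\le G(M)$ and $a'+\varepsilon\ge G(M')-2n\Lambda\varepsilon$. Taking $e'=e$ in \eqref{matrix} gives $M\le M'$, and therefore
\[
0<a-a'\le\lambda\tr(M-M')+2\lambda c_0\varepsilon .
\]
This is absurd if $\varepsilon=0$. If $\varepsilon>0$, let $e$ be a unit eigenvector of $H$ with eigenvalue $-b$, where $c_0\varepsilon\le b\le k$. Taking $e'=-e$ in \eqref{matrix} gives
\[
\tr(M-M')\le(M-M')e\cdot e\le4\Big(-b+\frac{b^2}{2k}\Big)\le-2c_0\varepsilon,
\]
again a contradiction.
\end{proof}

Oscillation in space controls oscillation in time.

\begin{lemma}\label{time}
$\displaystyle\osc_{Q_1}u\le C\Big(\max_t\osc_{B_1}u(\cdot,t)+\mathcal D(0)\Big)$.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma \ref{corr} with $K=0$. The superjets of $U=u-\psi$ satisfy $a\le3n\Lambda\|M\|+\upsilon|\xi|$. Let $m>\max_t\osc_{B_1}U(\cdot,t)$ and $b=6n\Lambda+2\upsilon$. For $\delta>0$, consider the maximum of $U-m(|x|^2+bt)+\delta/t$ on $\overline B_1\times[-1,0)$. It is not attained where $|x|=1$, since $x=0$ gives a larger value. It is not attained inside, by the inequality for superjets. So it is attained at $t=-1$. Letting $\delta\to0$ gives $U(0,t)\le U(0,-1)+(1+b)m$ for all $t$. The same argument applies to $-u$, and the lemma follows.
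\end{proof}

\begin{remark}[Scaling]\label{scale}
The function $-u$ solves an equation with the same constants, for the operator $-F(-M,-\xi,z)$. Next let $Q=Q_r(z_0)\subset Q_1$, $m>0$, and let $\ell=\ell(x)$ be affine. Then $w(x,t)=m^{-1}(u-\ell)(x_0+rx,t_0+r^2t)$ solves \eqref{Eq} with the operator and source
\[
\frac{r^2}m\Big[F\Big(\frac m{r^2}M,\frac mr\xi+D\ell,\cdot\Big)-F(0,D\ell,\cdot)\Big],\qquad\frac{r^2}m\big[f+F(0,D\ell,\cdot)\big],
\]
both evaluated at $(x_0+rx,t_0+r^2t)$. The frozen operators become $\frac{r^2}mG(\frac m{r^2}\,\cdot)$. The constants $\lambda,\Lambda,\theta$ are unchanged, $\upsilon$ becomes $r\upsilon$, and $\mu$ becomes $\frac{r^2}m(\mu+2\upsilon|D\ell|)$. So the quantity $\mathcal D$ for $w$ satisfies
\begin{equation}\label{Dw}
\mathcal D_w(K)\le\frac{r^2}m\big(\av f_Q+\mu+3\upsilon|D\ell|\big)+(\theta+r\upsilon)K .
\end{equation}
\end{remark}

\section{Sharp $C^{\alpha,\frac\alpha2}$ regularity}\label{S3}

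We first show that, for small data, a pair of points at distance $\frac14$ cannot be nearly extremal for the H\"older modulus. We then rescale an extremal pair to that distance. Fix $0<\alpha<1$ and write
\[
I_u(\zeta,y,t)=u(y+\zeta,t)-u(y,t)-|\zeta|^\alpha\qquad\text{on }\overline B_{1/2}\times\overline Q_{1/2}.
\]

\begin{lemma}\label{gap}
There are $\eta,K>0$, depending only on $n,\lambda,\Lambda,\alpha$, such that if $u\in C(\overline Q_1)$ and $|\zeta_0|=\frac14$, then
\[
I_u(\zeta_0,0,0)\le\max I_u-\eta+C\mathcal D(K).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\frac{\alpha(1-\alpha)}{c_0+2}$, $B=B_{1/8}(\zeta_0)$ and $\omega(\zeta)=|\zeta|^\alpha+\varepsilon|\zeta-\zeta_0|^2$. In the direction of $\zeta$, the matrix $D^2\omega$ has the eigenvalue $-\alpha(1-\alpha)|\zeta|^{\alpha-2}+2\varepsilon\le-c_0\varepsilon$. So Lemma \ref{two} applies with $v=u$ and $k=65$. Here $W=I_u-\varepsilon(|\zeta-\zeta_0|^2+|y|^2-t)$. This equals $I_u$ at $(\zeta_0,0,0)$ and is at most $I_u-\varepsilon/64$ on $\Gamma$. Take $\eta=\varepsilon/64$ and $K=8k$.
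\end{proof}

\begin{theorem}\label{holder}
For $0<\alpha<1$ there are $\theta_0,C>0$ such that, if $\theta\le\theta_0$,
\begin{equation}\label{osc}
\osc_{Q_r(z_0)}u\le CN_\alpha r^\alpha\qquad\text{for }z_0\in Q_{1/2},\ 0<r\le\tfrac14 .
\end{equation}
In particular, if $\kappa>1$ and $\alpha=2-\kappa$, then $\|u\|_{C^{\alpha,\frac\alpha2}(Q_{1/2})}\le C\N$.
\end{theorem}

\begin{proof}
By Remark \ref{scale} we may assume $N_\alpha=1$. Fix $(y_1,t_1)\in Q_{3/4}$ and $L\ge128$. On $\overline B_{1/16}\times\overline{Q_{1/8}(y_1,t_1)}$ consider
\[
\Phi(\zeta,y,t)=u(y+\zeta,t)-u(y,t)-L|\zeta|^\alpha-512\big(|y-y_1|^2+t_1-t\big).
\]
Suppose that $\Phi$ has a positive maximum, at $(\bar\zeta,\bar y,\bar t)$. Since $|u|\le1$, we have $(\bar y,\bar t)\in Q_{1/16}(y_1,t_1)$ and $0<|\bar\zeta|\le|\bar\zeta|^\alpha<2/L$. Put
\[
r=4|\bar\zeta|\le\frac8L\le\frac1{16},\qquad w(x,t)=\frac{u(\bar y+rx,\bar t+r^2t)}{Lr^\alpha}.
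\]
The cylinder $Q_r(\bar y,\bar t)$ lies in $Q_{1/8}(y_1,t_1)$. On it, the last term of $\Phi$ differs from its value at $(\bar y,\bar t)$ by at most $128r$. Dividing $\Phi$ by $Lr^\alpha$, we see that maximality implies
\[
\max I_w\le I_w(\bar\zeta/r,0,0)+128/L .
\]
Lemma \ref{gap} for $w$, together with \eqref{Dw}, now gives
\[
\eta\le\frac{128}L+C\Big(\frac1L+\Big(\theta+\frac{8\upsilon}L\Big)K\Big).
\]
Fix $\theta_0$ so small and $L$ so large that this is false. Then $\Phi\le0$, and the same holds for $-u$. Taking $(y,t)=(y_1,t_1)$, we get
\[
|u(x,t_1)-u(y_1,t_1)|\le L|x-y_1|^\alpha
\]
for $|x-y_1|\le\frac1{16}$. For the other $x\in B_1$ this follows from $|u|\le1$. Lemma \ref{time}, rescaled to $Q_r(z_0)$, then gives \eqref{osc}.

Of two points at distance $d$, the earlier lies in the closed cylinder of radius $d$ with vertex at the later. So the last assertion follows from \eqref{osc} and \eqref{morrey}.
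\end{proof}

\begin{remark}
The exponent $2-\kappa$ is optimal already for the heat equation. If $\phi$ is a smooth bump function with $\phi(0)\ne0$, the functions $r^{2-\kappa}\phi(x/r,t/r^2)$ have bounded data as $r\to0$, while their H\"older norms of any higher order blow up.
\end{remark}

\begin{remark}\label{hyp}
As printed, Theorems 3.2 and 4.2 of \cite{dST} omit the term $\mu$. They also require $\av{\Theta_F(z_0,\cdot)}_{Q_1}\le\theta_0$, for $z_0\in Q_{1/2}$, only at the unit scale, although the proofs use smallness at every scale. By the triangle inequality, the printed condition gives $\Theta_F\le2\theta_0$ on $Q_{1/2}\times Q_{1/2}$. So under that condition our theorems give the asserted regularity locally in $Q_{1/2}$.

For the estimates themselves both corrections are needed. Given $\alpha$, Safonov \cite{Saf1} constructs in dimension three smooth solutions of $\tr(a_j(x)D^2v_j)=0$ on $\overline B_1$, with fixed ellipticity constants, $|v_j|\le1$ and $[v_j]_{C^\alpha(B_{1/2})}\to\infty$. Let $F$ be the median of $\tr(a_jM)$ and $\tr M\pm\theta$. Then $\Theta_F\le2\theta$, and small multiples of $v_j$ solve \eqref{Eq} with $f=0$. So $\mu$ cannot be dropped. Next let $F=\tr(a_jM)$ for $-\frac14-\delta<t\le-\frac14$ and $F=\tr M$ otherwise. Let $u$ vanish before this slab, equal $\delta^{-1}(t+\frac14+\delta)v_j$ on it, and be caloric afterwards with boundary values $v_j$. For a fixed small $\delta$ the printed condition holds, $|u|\le1$ and $|f|\le1/\delta$. Yet the H\"older norm in $Q_{1/2}$ is unbounded in $j$.
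\end{remark}

\section{Log-Lipschitz estimates}

From here on the regularity of the frozen equations is needed. Let $\Pi_j$ be the polynomials in $(x,t)$ of degree at most $j$, where $t$ has degree two. We say that $G$ has \emph{estimates of order $\gamma$ with constant $A$} if every bounded viscosity solution of $h_t=G(D^2h)$ in $Q_{1/2}$ admits a polynomial $\pi$ of degree less than $\gamma$ with
\begin{equation}\label{order}
\|h-\pi\|_{L^\infty(Q_\rho)}\le A\rho^\gamma\|h\|_{L^\infty(Q_{1/2})}\qquad\text{for }0<\rho\le\tfrac14 .
\end{equation}
This follows from an interior $C^{\gamma,\gamma/2}$ estimate, and it is preserved under $G\mapsto c^{-1}G(c\,\cdot)$. We use two standard facts about frozen operators.
\begin{itemize}
\item They all have estimates of some order $1+\sigma\in(1,2)$, with $\sigma$ and $A$ depending only on $n,\lambda,\Lambda$; see \cite{W} or \cite[Proposition 5.4]{CKS}.
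\item For continuous data on $\partial_pQ_{1/2}$, the equation $h_t=G(D^2h)$ has a viscosity solution $h\in C(\overline Q_{1/2})$, and $|h|$ is at most the supremum norm of the data \cite{CKLS}.
\end{itemize}

\begin{lemma}\label{approx}
For $0<\delta<1$ there is $\theta_\delta>0$ with the following property. Let $u\in C(\overline Q_1)$ and $\theta+\upsilon\le\theta_\delta$. Let $h$ solve $h_t=G_{Q_1}(D^2h)$ in $Q_{1/2}$, with $h=u$ on $\partial_pQ_{1/2}$. Then
\[
\|u-h\|_{L^\infty(Q_{1/2})}\le\delta\|u\|_{L^\infty(Q_1)}+C\mathcal D(0).
\]
\end{lemma}

\begin{proof}
Let $N=\|u\|_\infty+\mathcal D(0)$, which we may assume positive. For $\beta=\min\{\frac12,2-\frac{n+2}P\}$ we have $N_\beta\le N$. By \eqref{osc} and Young's inequality, on $\overline B_{1/2}\times\overline Q_{1/2}$,
\begin{equation}\label{mod}
|u(y+\zeta,t)-u(y,t)|\le CN|\zeta|^\beta\le\tfrac\delta2N+\tfrac k2|\zeta|^2,\qquad k=C_\delta N,\quad C_\delta\ge16 .
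\end{equation}
Apply Lemma \ref{two} with $v=h$, $B=B_{1/2}$, $\omega=\frac k2|\zeta|^2$ and $\varepsilon=0$. Where $|\zeta|=\frac12$ we have $W\le2N-k/8\le0$. Where $(y,t)\in\partial_pQ_{1/2}$ we have $W\le\frac\delta2N$, by \eqref{mod}. Evaluating at $\zeta=0$ gives
\[
u-h\le\tfrac\delta2N+C\mathcal D(0)+8CC_\delta(\theta+\upsilon)N .
\]
Take $\theta_\delta\le\delta/(16CC_\delta)$, and repeat the argument for $-u$ and $-h$.
\end{proof}

Fix $z_0\in Q_{1/2}$. For $j=1,2$ and $0<r\le\frac14$ let
\[
E_j(r)=\min_{\pi\in\Pi_j}\|u-\pi\|_{L^\infty(Q_r(z_0))}.
\]
All the remaining theorems come from the next lemma, which does not involve the equation.

\begin{lemma}\label{scalar}
Let $0<s\le2$ and $\rho,r_0\in(0,\frac14]$. Suppose that $|u|\le N$ and
\begin{equation}\label{step}
E_j(\rho r)\le\tfrac12\rho^sE_j(r)+Nr^s\qquad\text{for }0<r\le r_0 .
\end{equation}
Then $E_j(r)\le CNr^s$ for $r\le\frac14$, where $C=C(n,s,\rho,r_0)$. Moreover, there is a polynomial $T$ of degree less than $s$, with coefficients bounded by $CN$, such that for $r\le\frac14$
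\[
\|u-T\|_{L^\infty(Q_r(z_0))}\le
\begin{cases}CNr^s,&s\ne1,2,\\ CNr^s\log\frac1r,&s=1,2.\end{cases}
\]
\end{lemma}

\begin{proof}
The bound $r^{-s}E_j(r)\le2N(\rho r_0)^{-s}$ is trivial for $r\ge\rho r_0$, and \eqref{step} carries it from $r\le r_0$ to $\rho r$. So it holds for all $r\le\frac14$.

For $i\ge2$ let $\pi_i$ realize $E_j(r_i)$, where $r_i=2^{-i}$, and expand it in powers of $z-z_0$. The coefficients of $\pi_2$ are bounded by $CN$. Since $|\pi_{i+1}-\pi_i|\le CNr_i^s$ on $Q_{r_{i+1}}(z_0)$, a coefficient of degree $l$ changes by at most $CNr_i^{s-l}$ from $\pi_i$ to $\pi_{i+1}$. Now sum in $i$. For $l<s$ the coefficient converges, with error at most $CNr_i^{s-l}$, and these limits define $T$. For $l>s$ it is bounded by $CNr_i^{s-l}$, and for $l=s$ by $CNi$. This bounds $\pi_i-T$, and hence $u-T$, on $Q_{r_i}(z_0)$ as claimed.
\end{proof}

\begin{lemma}\label{affine}
Suppose that the operators $G_Q$ have estimates of order $1+\sigma\in(1,2)$ with constant $A$, and let $0<s<1+\sigma$. There are $\theta_0,\rho,r_0,C$, depending also on $\sigma$ and $A$, such that for $\theta\le\theta_0$ inequality \eqref{step} holds with $j=1$ and $N=CN_s$.
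\end{lemma}

\begin{proof}
Choose $\rho\le\frac14$ with $A\rho^{1+\sigma}\le\frac14\rho^s$, and put $\delta=\frac14\rho^s$. Take $\theta_0$ and $r_0\le\frac14$ so small that $\theta_0+r_0\upsilon\le\theta_\delta$ and \eqref{osc} holds with exponent $s/2$. Let $r\le r_0$, and let $\ell$ realize $E_1(r)$. Then
\begin{equation}\label{slope}
r^2|D\ell|\le2r\osc_{Q_r(z_0)}u\le CN_sr^{1+s/2}\le CN_sr^s .
\end{equation}
Let $w$ be as in Remark \ref{scale}, with $m=1$. Then $\|w\|_\infty=E_1(r)$, and $\mathcal D_w(0)\le CN_sr^s$ by \eqref{Dw} and \eqref{slope}. Lemma \ref{approx} and \eqref{order} give $E_1(\rho r)\le(A\rho^{1+\sigma}+\delta)E_1(r)+CN_sr^s$.
\end{proof}

\begin{theorem}\label{loglip}
Let $\kappa=1$. There are $\theta_0,C>0$ such that, if $\theta\le\theta_0$,
\[
|u(z)-u(z_0)|\le C\N\,d\,(1+|\log d|),\qquad d=d(z,z_0),\quad z,z_0\in Q_{1/2}.
\]
\end{theorem}

\begin{proof}
We may assume that $z_0$ is the later point and that $d\le\frac14$. Apply \eqref{morrey} and Lemmas \ref{affine} and \ref{scalar} with $s=1$. The polynomial $T$ is constant, so it equals $u(z_0)$. Take $r=d$.
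\end{proof}

\begin{remark}\label{vertex}
The inductions in \cite{dST} use only cylinders with vertex in $Q_{1/2}$. Our theorems also hold if \eqref{H} is assumed only for these, at the price of quoting the Krylov--Safonov estimate \cite{KS,CKS}. It states that $\|u\|_{C^{\beta,\beta/2}(Q_{3/4})}\le C(\|u\|_\infty+\av f_{Q_1})$ for some $\beta\in(0,1)$, with no condition on the coefficients. This supplies \eqref{mod}, so Lemma \ref{approx} needs \eqref{H} only for $Q=Q_1$. For $s<1$, the bound $r^2|D\ell|\le4r\|u\|_\infty$ replaces \eqref{slope}, and Lemmas \ref{affine} and \ref{scalar} give \eqref{osc}. Everything else is unchanged.
\end{remark}

\section{Sharp $C^{1+\alpha,\frac{1+\alpha}2}$ regularity}

The case $\kappa<1$ requires only a different value of $s$. Let $\alpha_F$ be the supremum of those $\sigma<1$ for which the operators $G_Q$ have estimates of order $1+\sigma$ with a common constant. It is at least the optimal exponent for the class of all frozen operators.

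\begin{theorem}\label{grad}
Let $\kappa<1$, $0<\alpha\le1-\kappa$ and $\alpha<\alpha_F$. There are $\theta_0,C>0$, depending also on the estimates of the operators $G_Q$, such that $\theta\le\theta_0$ implies
\[
\|u\|_{C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2})}\le C\N .
\]
\end{theorem}

\begin{proof}
Apply \eqref{morrey} and Lemmas \ref{affine} and \ref{scalar} with $s=1+\alpha$ and $\alpha<\sigma<\alpha_F$. Each $z_0\in Q_{1/2}$ has an affine function $T_{z_0}(x)$ with $|u-T_{z_0}|\le C\N r^{1+\alpha}$ on $Q_r(z_0)$ for $r\le\frac14$. Hence $Du(z_0)=DT_{z_0}$ exists, and it is bounded by $C\N$.

Let $z_1\in Q_{1/2}$ with $t_1\le t_0$ and $d=d(z_0,z_1)\le\frac18$. Then $Q_d(z_1)\subset Q_{2d}(z_0)$, so $|T_{z_0}-T_{z_1}|\le C\N d^{1+\alpha}$ on $\overline{B_d(x_1)}$. Therefore
\[
d\,|Du(z_0)-Du(z_1)|+|u(z_1)-T_{z_0}(x_1)|+|u(z_0)-T_{z_1}(x_0)|\le C\N d^{1+\alpha}.
\]
For $d>\frac18$ this follows from the bounds on $u$ and $Du$.
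\end{proof}

\section{$C^{1,\mathrm{Log\text{-}Lip}}$ estimates}

Finally let $F=F(M)$, so that $\theta=\mu=\upsilon=0$. Let $f_Q$ be the mean of $f$ on $Q$, and put $[f]=\sup_{Q\subset Q_1}|Q|^{-1}\int_Q|f-f_Q|$, the supremum being over cylinders. The John--Nirenberg inequality \cite{JN}, on parabolic cubes, gives
\begin{equation}\label{JN}
\av{f-f_Q}_Q\le C[f]\qquad\text{for }Q=Q_r(z_0),\ z_0\in Q_{1/2},\ r\le r_0(n).
\end{equation}
For continuous $f$, ordinary viscosity solutions are $L^P$-viscosity solutions \cite{CKS}, so the theorem covers them too. Its hypothesis is that of \cite[Theorem 6.1]{dST}, with the constant on the right side of the translated equation chosen so that zero is a solution.

\begin{theorem}\label{bmo}
Suppose that the operators $F_S(M)=F(M+S)-F(S)$, for all symmetric $S$, have estimates of order $2+\sigma\in(2,3)$ with a common constant $A$. Let $u_t-F(D^2u)=f$ in $Q_1$, with $f\in\mathrm{BMO}(Q_1)$. Then for $z_0\in Q_{1/2}$ and $z\in Q_1$ with $t\le t_0$,
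\[
|u(z)-u(z_0)-Du(z_0)\cdot(x-x_0)|\le C\big(\|u\|_{L^\infty(Q_1)}+[f]\big)\,d^2(1+|\log d|),
\]
where $d=d(z,z_0)$ and $C$ depends also on $\sigma$ and $A$.
\end{theorem}

\begin{proof}
Let $Q=Q_r(z_0)$ with $r\le r_0(n)$, let $\pi$ realize $E_2(r)$, and put $S=D^2\pi$. Define
\[
w(x,t)=(u-\pi)(x_0+rx,t_0+r^2t)-r^2\big(f_Q-\pi_t+F(S)\big)t-(u-\pi)(z_0).
\]
Then $w(0,0)=0$, and with $G(M)=r^2F_S(M/r^2)$,
\[
w_t-G(D^2w)=r^2\big(f(x_0+rx,t_0+r^2t)-f_Q\big).
\]
By \eqref{JN}, $\mathcal D_w(0)\le Cr^2[f]$. On each time slice $w$ oscillates by at most $2E_2(r)$, so Lemma \ref{time} gives $\|w\|_\infty\le C_1(E_2(r)+r^2[f])$. Since $w$ differs from the rescaled $u$ by an element of $\Pi_2$, Lemma \ref{approx} and \eqref{order} yield
\[
E_2(\rho r)\le C_1(A\rho^{2+\sigma}+\delta)E_2(r)+Cr^2[f].
\]
Choose $\rho$ and $\delta$ with $C_1(A\rho^{2+\sigma}+\delta)\le\frac12\rho^2$. Then \eqref{step} holds with $j=s=2$ and $N=C(\|u\|_\infty+[f])$. The polynomial $T$ of Lemma \ref{scalar} is affine in $x$, so it must be $u(z_0)+Du(z_0)\cdot(x-x_0)$. This proves the estimate for $d\le\frac14$. For larger $d$ it follows from the bound on the coefficients of $T$.
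\end{proof}

\begin{thebibliography}{99}

\bibitem{BOR} J. da Silva Bessa, J. E. L. Oliveira and P. R. P. Regis, \emph{Fully nonlinear evolution equations: from critical integrability to Schauder estimates}, arXiv:2608.01455.

\bibitem{Caf} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem{Cam} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

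\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions and A. \'Swi\k{e}ch, \emph{Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations}, Electron. J. Differential Equations 1999, No. 24.

\bibitem{CKS} M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, \emph{$L^p$-theory for fully nonlinear uniformly parabolic equations}, Comm. Partial Differential Equations 25 (2000), 1997--2053.

\bibitem{dSN} J. V. da Silva and G. Nornberg, \emph{Regularity estimates for fully nonlinear elliptic PDEs with general Hamiltonian terms and unbounded ingredients}, arXiv:2012.10317.

\bibitem{dST} J. V. da Silva and E. V. Teixeira, \emph{Sharp regularity estimates for second order fully nonlinear parabolic equations}, Math. Ann. 369 (2017), 1623--1648; arXiv:1601.06099.

\bibitem{Gil} B. H. Gilding, \emph{H\"older continuity of solutions of parabolic equations}, J. London Math. Soc. 13 (1976), 103--106.

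\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{KST} S. Koike, A. \'Swi\k{e}ch and S. Tateyama, \emph{Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications}, arXiv:1811.07510.

\bibitem{Kr} N. V. Krylov, \emph{On $C^{1+\alpha}$ regularity of solutions of Isaacs parabolic equations with VMO coefficients}, NoDEA 21 (2014), 63--85; arXiv:1211.4882.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{Saf1} M. V. Safonov, \emph{Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients}, Mat. Sb. 132 (1987), 275--288.

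\bibitem{Saf2} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Izv. Akad. Nauk SSSR Ser. Mat. 52 (1988), 1272--1287.

\bibitem{ST} A. Sobral and E. V. Teixeira, \emph{Endpoint differentiability moduli for fully nonlinear elliptic equations}, arXiv:2609.16326.

\bibitem{Tei} E. V. Teixeira, \emph{Universal moduli of continuity for solutions to fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. 211 (2014), 911--927.

\bibitem{W} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I, II}, Comm. Pure Appl. Math. 45 (1992), 27--76 and 141--178.

\end{thebibliography}

\end{document}
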